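\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gn}{\mathfrak g^\natural}
\newcommand{\vv}{\mathfrak v}
\newcommand{\m}{\mathfrak m}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\vac}{|0\rangle}
\newcommand{\gr}{\operatorname{gr}}

\title[Minimal $\mathcal W$-algebras as finite extensions]{Minimal $\mathcal W$-algebras that are finite over their affine and Virasoro subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

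\begin{abstract}
Let $W$ be a simple minimal $\mathcal W$-algebra not of type $A$, let $V$ be its affine subalgebra, and let $U\ne\C$ be the Virasoro subalgebra of the commutant of $V$. We prove that $W$ is finitely generated over $V\otimes U$ if and only if $U$ is $C_2$-cofinite, and we list all levels at which this happens. This removes both hypotheses from Kawasetsu's classification. The list contains a second series of levels for the Deligne exceptional Lie algebras and two sporadic cases.
\end{abstract}

\maketitle

\section{Introduction}

Many invariants of the Lie algebras in the {\it Deligne exceptional series}
\[
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8
\]
depend uniformly on the dual Coxeter number $h^\vee$ \cite{D}. Kawasetsu \cite{Kaw} found such a uniformity among $\mathcal W$-algebras: at level $-h^\vee/6$, the minimal $\mathcal W$-algebras of the series are built from the Virasoro minimal model of central charge $-3/5$ and an affine or lattice vertex operator algebra (VOA). Here we determine, outside type $A$, all minimal $\mathcal W$-algebras with a finite decomposition of this kind.

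Let $\g$ be a simple Lie algebra not of type $A$, and let $W=\mathcal W_k(\g,f_\theta)$ be its simple minimal $\mathcal W$-algebra, with conformal vector $\omega$ \cite{KW1}. The vectors of weight one generate an affine VOA $V$ for a semisimple Lie algebra $\gn$. Let $\omega^\natural$ be its Segal--Sugawara vector. Then $T=\omega-\omega^\natural$ generates a Virasoro VOA $U$, of central charge $c$, which commutes with $V$. Throughout, we assume that $U$ is defined and non-trivial. That is, $k$ and the levels of $V$ are non-critical, and $c\neq0$.

The main theorem of \cite{Kaw} classifies the pairs $(\g,k)$ under two simultaneous hypotheses. The first is that $V$ and $U$ are simple, rational and $C_2$-cofinite. The second is that $W$ is a simple current extension of $V\otimes U$ with two summands. The answer is $(C_2,1/2)$ together with row 1 of Table \ref{tab}.

Two further families were found later. Row 2 is a case of a conjecture of Arakawa, Creutzig, Kawasetsu and Linshaw \cite{ACKL}, proved by Creutzig and Linshaw \cite{CL}. Row 3 follows from the realization of $\mathcal W_{-1}(\so_N,f_\theta)$ by Creutzig, Fasquel, Kovalchuk, Linshaw and Nakatsuka \cite{CFKLN}. The levels with $U=\C$ were classified by Adamovi\'c, Kac, M\"oseneder Frajria, Papi and Per\v se \cite{AKMPP}. For the separate question of the $C_2$-cofiniteness and rationality of $W$, see \cite{AM,ACK,ACKLS}.

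Write
\[
c=13-6s-\frac6s,\qquad h_{m,n}=\frac{(ms-n)^2-(s-1)^2}{4s},\qquad M_j=L(c,h_{j,1}),
\]
and let $L(\lambda)$ be the irreducible $\widehat{\gn}$-module, at the levels of $V$, whose top has highest weight $\lambda$.

\begin{thm}\label{main}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $W$ is finitely generated as a $V\otimes U$-module.
\item[(b)] $U$ is $C_2$-cofinite.
\item[(c)] The pair $(\g,k)$ appears in Table \ref{tab}.
\end{itemize}
If they hold, then $V$ is simple, $U$ is the minimal model with $s=q/p$, and $W$ is a finite direct sum of irreducible $V\otimes U$-modules. In rows 1--9,
\begin{equation}\label{br1}
W\cong\bigoplus_{j=1}^{p-1}L(\lambda_j)\otimes M_j,
\end{equation}
and in row 10,
\begin{equation}\label{br2}
W\cong\bigl(L(0)\oplus L(3\varpi_1)\bigr)\otimes M_1\oplus\bigoplus_{i=1}^{(p-3)/2}\bigl(L(\varpi_i)\oplus L(\varpi_1+\varpi_i)\bigr)\otimes M_{2i+1}.
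\end{equation}
\end{thm}

\begin{table}[ht]
\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|l|c|c|l}
&$\g$&$k$&$q/p$&$\lambda_1,\dots,\lambda_{p-1}$\\\hline
1&$G_2,D_4,F_4,E_6,E_7,E_8$&$-h^\vee/6$&$5/3$&$0,\ \varpi$\\
2&$\spp_{2l}$&$1/2$&$\frac{2l+3}{l+1}$&$0,\ \varpi_1,\dots,\varpi_{l-1}$\\
3&$\so_N$&$-1$&$\frac{2N-6}{N-2}$&$\lambda_{n+1}=S^n\C^2\otimes\Lambda^{[n]}\C^{N-4}$\\\hline
4&$\so_N$, $N\ne10$&$3-N/2$&$\frac{N+2}{N-2}$&$\lambda_{n+1}=S^{[n]}\C^2\otimes\Lambda^{n}\C^{N-4}$\\
5&$G_2$&$-1/3$&$11/6$&$0,\ 3\varpi_1,\ 2\varpi_1,\ \varpi_1,\ 4\varpi_1$\\
6&$F_4$&$-2$&$14/9$&$0,\ \varpi_3,\ 2\varpi_1,\ \varpi_1+\varpi_2,\ \varpi_2,$\\
&&&&$\varpi_1,\ \varpi_1+\varpi_3,\ 3\varpi_1$\\
7&$E_7$&$-5$&$13/9$&$0,\ \varpi_6,\ \varpi_2,\ \varpi_1+\varpi_5,\ 2\varpi_1,$\\
&&&&$2\varpi_1+\varpi_6,\ 2\varpi_1+\varpi_2,\ 3\varpi_1+\varpi_5$\\
8&$E_8$&$-9$&$7/5$&$0,\ \varpi_7,\ \varpi_1,\ \varpi_2$\\
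9&$\spp_{2l}$&$-\frac{2l+3}4$&$4/3$&$0,\ \varpi_1$\\
10&$\spp_{2l}$, $l\ne4$&$-\frac{2l+1}3$&$\frac{l+2}{2l+1}$&\\
11&$\so_{13}$&$-4$&$7/10$&\\
12&$\spp_{18}$&$-6$&$7/12$&
\end{tabular}
\medskip
\caption{Here $l\ge2$, $N\ge7$, and $p,q$ are coprime. The number $[n]\in\{0,1\}$ is the parity of $n$, and $\varpi$ is the highest weight of the generators of weight $3/2$.}\label{tab}
\end{table}

To our knowledge rows 4--12 are new. Rows 5--8 are the Deligne algebras at level $1-h^\vee/3$. The levels in rows 6--8, 11 and 12 are non-admissible, as are infinitely many of those in rows 4 and 10. The theorem shows in particular what each of Kawasetsu's hypotheses gives on its own.

\begin{cor}
{\rm(1)} Both $V$ and $U$ are $C_2$-cofinite exactly in rows 1, 2 and 5, in row 3 with $N$ even, and for $(B_3,-1/2)$.

{\rm(2)} $W$ is a sum of two irreducible $V\otimes U$-modules exactly in rows 1 and 9, and for $(C_2,1/2)$ and $(D_7,-4)$.
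\end{cor}

The proof studies the commutant $C$ of $V$ in $W$. Either (a) or (b) forces $C$ to be simple and finitely generated over $U$. The main difficulty is that $C$ is not known to be $C_2$-cofinite. We therefore prove a theorem on finite extensions of an arbitrary Virasoro VOA (Theorem \ref{vir}). It reduces the classification to the study of $C$ in weights 4 and 6.

In section 2, we set up the commutant and divide Theorem \ref{main} into two propositions. They are proved in sections 3 and 4. Section 5 contains remarks. Section 6 (Appendix A) treats finite extensions of Virasoro VOAs and is independent of the rest.

\subsection*{Notations.}
The non-negative integers are denoted by $\Z_+$. The fundamental weights $\varpi_i$ of $\gn$ are numbered as in Bourbaki. We put $t=h^\vee$ and $\kappa=k+t$. The modes of $\omega$, $\omega^\natural$ and $T$ are $L_n$, $L_n^\natural$ and $T_n$.

\section{Minimal $\mathcal W$-algebras and the commutant of the affine subalgebra}

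\subsection{Preliminaries}

Let $\alpha$ be the simple root not orthogonal to the highest root $\theta$. The $\gn$-module $\vv=\g_{-1/2}$ is irreducible and symplectic, with highest weight $\varpi=\theta/2-\alpha$. By \cite{KW1}, the universal algebra $W^k$ is freely generated by currents $J^a$ ($a\in\gn$), by $T$, and by fields $G^v(z)=\sum G^v_rz^{-r-3/2}$ ($v\in\vv$). The singular part of $G^u(z)G^v$ lies in the subalgebra $V^k\otimes U^k$ generated by the currents and $T$. We usually omit $v$, and write $G^\pm$ for the highest and lowest weight components. The maximal ideal of $W^k$ is the radical of the invariant bilinear form. Its elements are called {\it null}.

Put
\[
(\beta,\gamma)=(t/3+2,\,2t/3),\qquad(4,\,t-2),\qquad(1,\,t+1)
\]
for $\g$ exceptional, $\g=\so_N$ and $\g=\spp_{2l}$, respectively. With respect to the form of $\g$, the shifted level of $\gn$ is $\kappa-\beta/2$. The only exception is the summand $\mathfrak{sl}_2$ of $\so_N^\natural=\mathfrak{sl}_2\oplus\so_{N-4}$, which has shifted level $\kappa_1=\kappa-\gamma/2$. Let $h_\lambda$ be the lowest $L_0^\natural$-weight of the Weyl module $\mathbb V(\lambda)$. Then $G$ is primary for $T$ of weight $h=3/2-h_\varpi$, and
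\begin{equation}\label{ch}
h=\frac{(3\kappa-t)(2\kappa-t-1)}{(2\kappa-\beta)(2\kappa-\gamma)},\qquad c=-4h\varrho,\qquad \varrho=\frac{(k+\beta/2)(k+\gamma/2)}{\kappa}.
\end{equation}
The factor $2\kappa-\gamma$ cancels unless $\g=\so_N$. The formula for $c$ follows from the OPE in \cite{KW1,AKMPP}, since the coefficients of $T$ and $\vac$ in $G(z)G$ have ratio $2h/c$. As $c\ne0$, there are no non-zero null vectors of weight less than 2.

A vector is {\it primary} if it is killed by $J_n$ and $T_n$ for $n>0$, and {\it singular} if it is also killed by $G_r$ for $r>0$. A {\it multiplet} is an irreducible $\gn$-module of primary vectors of one conformal weight. The primary vectors form the orthogonal complement of the {\it descendants}, the span of the images of $J_n$ and $T_n$ for $n<0$. We use the following facts.

\begin{itemize}
\item[(F1)] Below weight $9/2$, the part of $W^k$ of non-integral weight is $\mathbb V(\varpi)\otimes M(c,h)$, where $M(c,h)$ is the Verma module. In weight $9/2$ the quotient by this submodule is $S^3\vv$. This is the PBW theorem.
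\item[(F2)] \cite{A1} The reduction functor $\mathsf H_{f_\theta}$ is exact on the category $\mathcal O$ of level $k$ and sends Verma modules to Verma modules. It kills the irreducible module $L_k(\mu)$ if $k-(\mu|\theta)\in\Z_+$. Otherwise it sends it to the irreducible module of highest weight $\mu|_{\mathfrak h^\natural}$ and conformal weight $n_\mu-(\mu|\theta)/2$, where $n_\mu=(\mu|\mu+2\rho)/2\kappa$.
\item[(F3)] \cite{A2} For any nilpotent $f$, the functor $\mathsf H_f$ is exact on $\g$-integrable modules in $\mathcal O$. The associated variety of $\mathsf H_f(L_k(0))$ is the intersection of the associated variety $X_k$ of $L_k(0)$ with the Slodowy slice. In particular $\mathsf H_f(L_k(0))=0$ if $f\notin X_k$.
\end{itemize}

\subsection{A lower bound for the level}

\begin{lem}\label{bound}
Assume {\rm(a)} or {\rm(b)}. Then $\kappa$ is rational. If $\g=\spp_{2l}$, then $\kappa>t/3$. Otherwise $\kappa>(t+1)/2$ and $(\g,\kappa)\ne(G_2,18/7)$. In particular, the shifted levels of $\gn$ are positive and $0<h<3/2$.
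\end{lem}

\begin{proof}
We may assume $k\notin\Z_+$, so that $W=\mathsf H_{f_\theta}(L_k(0))$. At the point $f=f_\theta+e_\alpha$ of the Slodowy slice, the coordinates $J$ and $\omega$ vanish and $G^+$ does not. We claim that $f$ is not in the associated variety $X_W$.

Under (a), $W/C_2(W)$ is finite over the subring generated by $J$ and $\omega$. So the conic set $X_W\cap\{J=\omega=0\}$ is the single point $f_\theta$. Under (b), $T$ vanishes on $X_W$, and hence so does the Poisson bracket $\{G^+,\{G^+,T\}\}$. Modulo the currents this bracket is $-(G^+)^2$ times the sum, over the summands of $\gn$, of the square length of the component of $\varpi$ divided by the shifted level. This sum can vanish only for $\g=\so_N$ and $\kappa=t/3$, where $c=0$. The claim follows.

By (F3), $\mathsf H_f$ sends the maximal ideal of the universal affine VOA onto $\mathcal W^k(\g,f)$. This ideal is filtered by quotients of Weyl modules of dominant highest weights $\mu$ with $n_\mu\in\Z_{>0}$. The reduction of such a module has conformal weights at least $n_\mu-(\mu|x)$, where $x$ is the dominant element defining the Dynkin grading of $f$. Hence $n_\mu\le(\mu|x)$ for one of these $\mu$. By (F2) we also have $n_\mu-(\mu|\theta)/2\ge2$.

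If $\g\ne\spp_{2l}$, then $f$ is principal in a long root subalgebra $A_2$, and $x=\theta$. So $a=(\mu|\theta)\ge4$. Since $2\rho-(t-1)\theta$ is a sum of positive roots,
\[
2\kappa a\ge2\kappa n_\mu=(\mu|\mu+2\rho)\ge a^2/2+(t-1)a .
\]
Thus $2\kappa\ge t+1$. For $(G_2,18/7)$ we would get $a=n_\mu=4$ and $8\kappa=(\mu|\mu+2\rho)\in\frac13\Z$, which is false.

If $\g=\spp_{2l}$ and $\mu=\sum\mu_i\epsilon_i$, then $(\mu|x)=(3\mu_1+\mu_2)/2$ and $(\mu|\theta)=\mu_1$. So $\mu_1\ge2$ and
\[
4\kappa n_\mu=\sum\mu_i(\mu_i+2t-2i)\ge2t\mu_1+\tfrac{2t}3\mu_2\ge\tfrac{4t}3n_\mu .
\]
In both cases equality in the bound for $\kappa$ would give $c=0$.
\end{proof}

\subsection{The commutant}

Suppose that the shifted levels of $\gn$ are positive, so that $h_\lambda>0$ for $\lambda\neq0$. As in \cite{ACK}, the commutants $C^k\subset W^k$ and $C\subset W$ of the currents are then the generalized kernels of $L_0^\natural$. Hence $C^k\to C$ is onto, the form on $C$ is non-degenerate, and $C$ is simple.

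Moreover $C^k$ is isomorphic to the space of $\gn$-invariants in $W^k/\sum_{n<0}J_nW^k$. Contract $G(z)G$ with the symplectic form, and let $B(z)=\sum B_nz^{n-3}$ be the projection of the result to $C^k$. The PBW theorem gives
\begin{equation}\label{low}
C^k_n=U^k_n\quad(n\le3),\qquad C^k_4=U^k_4\oplus\C B_4,\qquad C^k_5=U^k_5\oplus\C\partial B_4 .
\end{equation}

\begin{lem}\label{fg}
Under {\rm(a)} or {\rm(b)}, $C$ is finitely generated over $U$.
\end{lem}

\begin{proof}
Under (a), $W$ has a finite filtration by quotients of modules $\mathbb V(\lambda)\otimes M(c,H)$. Each contributes at most one highest weight $U$-module to $C$. Under (b), $U$ is a minimal model, and the weight spaces of $C$ are finite dimensional.
\end{proof}

\subsection{Four-point functions}\label{blocks}

Let $E$ be a multiplet of $T_0$-weight $H$ in a $W^k$-module, and $E'$ a multiplet of the dual type in the contragredient module. The function $\langle E',G(z_1)G(z_2)E\rangle$ is rational and takes values in a space of $\gn$-invariants. Contract it with the flat sections of the dual Knizhnik--Zamolodchikov (KZ) connection \cite{KZ}. The results satisfy the Ward identities of $T$ for primary fields of weights $H,h,h,H$. Multiplied by $(z_1-z_2)^{2h}$, they form a local system $\mathcal L_E$ of functions of
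\[
\xi=(z_1-z_2)^2/z_1z_2\ne0,-4,\infty .
\]

For a constituent $\lambda$ of $\vv\otimes E$, the {\it channel} $\lambda$ of $G(z)E$ is its $\lambda$-isotypic part modulo the images of $J_n$, $n<0$. A channel of $G(z)G$ starting at $T_0$-weight $H'$ contributes a function of order at most $\xi^{H'/2}$ at $0$. Such a channel of $G(z)E$ contributes one of order at most $\xi^{h+H-H'}$ at $\infty$. At $\xi=-4$ there are no logarithms and the exponents lie in $\frac12\Z_+$. The integral ones correspond to the constituents of $\Lambda^2\vv$, the others to those of $S^2\vv$.

The vacuum channel gives the normalized expectation value of $B$ on $E$,
\[
F_E=1+F_1\xi+F_2\xi^2+\cdots .
\]
If $B_m\in U$ for $m\le2n$, then $F_n$ is a coefficient of the Virasoro vacuum block. Projection onto the quasi-primary vectors of weights $2,4,6,6$ gives the well-known values (cf.\ \cite{P})
\begin{equation}\label{vb}
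F_1=\frac{2hH}c,\qquad\frac{F_2}{F_1}=a_4-\frac1{10},\qquad\frac{F_3}{F_1}=a_6-\frac29a_4+\frac1{70},
\end{equation}
where, with $D(x)=(70c+29)x^2+(42c-57)x+8c-2$,
\begin{gather*}
a_4=\frac{(5h+1)(5H+1)}{5(5c+22)},\\
a_6=\frac1{70c+29}\left(\frac{(14h+1)(14H+1)}{126}+\frac{2D(h)D(H)}{3(2c-1)(5c+22)(7c+68)}\right).
\end{gather*}
Here $a_{2n}F_1$ is the coefficient of the global block $k_{2n}=\xi^n\,{}_2F_1(n,n;2n+\frac12;-\xi/4)$.

For $\g=\spp_{2l}$, the channels $2\varpi_1$ and $\varpi_2$ of $G(z)G$ start in $W^k$ at conformal weights 3 and 4, that is, at the $T_0$-weights
\[
H_1=\frac{6\kappa-2t-1}{2\kappa-1},\qquad H_2=\frac{8\kappa-2t}{2\kappa-1}.
\]
For $\g=\so_N$, let $\chi$ be the multiplet of type $S^2\C^2\otimes\C$ and conformal weight 3. Its $T_0$-weight is $H=3-2/\kappa_1$.

\begin{lem}\label{hyp}
The following identities hold for generic $k$, and hence coefficientwise wherever both sides are regular.
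\begin{enumerate}
\item For $\g=\spp_{2l}$, $F_G={}_3F_2(-2h,H_1-2h,H_2-2h;1-\frac{H_1}2,1-\frac{H_2}2;-\frac\xi4)$.
\item For $\g=\so_N$, $F_\chi=R(\xi\partial_\xi)\,{}_2F_1(-H,-\frac1{\kappa_1};1-\frac H2;-\frac\xi4)$ with a polynomial $R$ of degree at most 2.
\end{enumerate}
\end{lem}

\begin{proof}
For generic $k$ the algebra $W^k$ is simple.

(1) Let $l\ge3$. Then $\mathcal L_G$ has rank 3. Its exponents are $0,H_1/2,H_2/2$ at $0$, are $-2h,H_1-2h,H_2-2h$ at $\infty$, and are at least $0,\frac12,1$ at $-4$. Since $H_1+H_2=4h+1$, their sum is 3. By the Fuchs relation there are no apparent singularities, so the equation is hypergeometric \cite{BH}. Each $F_n$ is computed by contracting invariant tensors, so it is one rational function of $(l,k)$. This gives the case $l=2$.

(2) The channel $S^3\C^2\otimes\C^{N-4}$ of $G(z)\chi$ starts at weight at least $9/2$. So the exponents of $\mathcal L_\chi$ are at least $0,H/2$ at $0$, at least $-H,-1/\kappa_1$ at $\infty$, and at least $0,\frac12$ at $-4$. The displayed Gauss function has these exponents at $0$ and $\infty$, and $0,\frac52$ at $-4$. The two local systems are irreducible of rank 2, hence isomorphic. Subtract from an isomorphism an operator $R(\xi\partial_\xi)$, chosen to cancel the terms $(\xi+4)^{1/2}$ and $(\xi+4)^{3/2}$ and the value at $0$. The difference violates the Fuchs relation, so it is zero.
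\end{proof}

Theorem \ref{main} is the combination of the next two propositions.

\begin{prop}\label{nec}
Each of {\rm(a)} and {\rm(b)} implies {\rm(c)}.
\end{prop}

\begin{prop}\label{suf}
For the pairs in Table \ref{tab}, $W$ is a finite direct sum of irreducible $V\otimes U$-modules, and \eqref{br1} and \eqref{br2} hold.
\end{prop}

Indeed, in Proposition \ref{suf} the summand generated by $\vac$ is irreducible, so $V$ and $U$ are simple. The value of $s$ is read off from \eqref{ch}.

\section{Proof of Proposition \ref{nec}}

By Lemmas \ref{bound} and \ref{fg}, Theorem \ref{vir} applies to $C$. We distinguish cases according to $C_4$.

\subsection{The case $C_4\ne U_4$}

Theorem \ref{vir}(1) gives $c=-11/14$. The $C$-module generated by $G^+$ is irreducible. By (F1) it agrees with $U\cdot G^+$ up to two levels above the top. As $0<h<3/2$, the same theorem and \eqref{ch} give
\[
(h,\varrho)=(2/7,\,11/16)\quad\text{or}\quad(11/16,\,2/7).
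\]

Let $\g$ be exceptional. Then $2\kappa-\beta=(2t-3)/(3-2h)$. So $\kappa$, and hence $\varrho$, has denominator divisible by 17 or 13. This is impossible.

Let $\g=\so_N$ and $y=k+\gamma/2>-1/2$. The definition of $\varrho$ gives $\kappa=2y(y+2)/(y+\varrho)$. Substituting this into \eqref{ch}, we obtain
\[
320y^3+666y^2+399y+253=0\quad\text{or}\quad35y^3+9y^2-24y+52=0 .
\]
Both cubics are positive for $y>-1/2$.

Let $\g=\spp_{2l}$ and $z=2\kappa-1>0$. Then $t=3\kappa-hz$ and
\[
(2(h-1)z-1)((2h-1)z+1)=4\varrho(z+1).
\]
For $h=11/16$ the left side is negative. For $h=2/7$ the equation is $(z-7)(8z+7)=0$. So $\kappa=4$ and $t=10$, which is row 12.

\subsection{The case $C_4=U_4$, $\g=\spp_{2l}$}\label{spcase}

We compare $F_2/F_1$ in Lemma \ref{hyp}(1) with \eqref{vb}. After clearing denominators,
\[
(5c+22)(2h-1)(\kappa-1)(4\kappa-1)-(10h^2+4h-4-c)(2\kappa+2t-3)(t-2)=0 .
\]
This also holds for $c=-22/5$. In that case $B_4$ is orthogonal to the singular vector in $U_4$, which forces $h=-1/5$. By \eqref{ch}, the left side multiplied by $-\kappa(2\kappa-1)$ equals
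\[
(2\kappa-2t-1)(4\kappa-2t+1)(3\kappa-t-1)(4\kappa-t+1)(5\kappa-t).
\]
The first three factors give rows 2, 9 and 10. The last two are excluded by Lemma \ref{bound}.

\subsection{The case $C_4=U_4$, $\g\ne\spp_{2l}$}

By \eqref{low} there is a non-zero null vector $w\in C^k_4$, and it is primary.

\begin{lem}\label{wt4}
Either $k\in\{1-\beta/2,\,1-\gamma/2\}$, or $w$ is singular and $\kappa=(t+3)/2$.
\end{lem}

\begin{proof}
Suppose that $w$ is not singular, and take the largest $r$ with $G_rw\ne0$. Then $G_rw$ is a null multiplet of type $\varpi$. By (F1) it gives a singular vector of $M(c,h)$, which has level 2 since $h\neq0$. So the Kac determinant vanishes at level 2:
\[
0=2\varrho(2h+1)+5-8h=\frac{2(k+\frac\beta2-1)(k+\frac\gamma2-1)(4\kappa-2t+\beta)(4\kappa-2t+\gamma)}{\kappa(2\kappa-\beta)(2\kappa-\gamma)} .
\]
The last two factors of the numerator are positive by Lemma \ref{bound}.

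Suppose that $w$ is singular. We have $(\varpi|\varpi)=3/2$, and $(\varpi|\delta)\le1$ for the roots $\delta$ of $\gn$. So a vector of $W^k$ of $\mathfrak h^\natural$-weight $\nu$ has conformal weight at least $(\varpi|\nu)$. Therefore $(G^+_{-1/2})^5w=0$.

Let $v$ generate the Verma module of $W^k$ with $\mathfrak h^\natural$-weight $0$ and conformal weight $\Delta$. The vector $v_m=(G^+_{-1/2})^mv$ spans its weight space. Hence $G^-_{1/2}v_{m+1}=P_m(\Delta)v_m$. The commutator $[G^-_{1/2},G^+_{-1/2}]$ is a non-zero multiple of $L_0$ plus terms in the currents, so $P_m$ has degree exactly one. The affine Verma module of highest weight $m\theta$ contains that of highest weight $m\theta-(m+1)\alpha$. By (F2), the root of $P_m$ is therefore $m(m+t-1)/\kappa-m$.

Now $P_m(4)=0$ for some $m\le4$, that is, $\kappa=m(m+t-1)/(m+4)$. Lemma \ref{bound} excludes $m\le3$.
\end{proof}

The levels $1-\beta/2$ and $1-\gamma/2$ with $c\ne0$ are those of rows 1 and 3--8. It remains to treat $\kappa=(t+3)/2$. Here $-1<c<2/5$, as the values below show. By \eqref{low} and Theorem \ref{vir}(2) we must have $C_n=U_n$ for $n\le6$. So \eqref{vb} holds for every multiplet in a $W$-module.

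\subsubsection{The case of exceptional $\g$}
For $F_4$ we have $c=0$. In the other types $k$ is admissible, and $L_k(\theta)$ is an $L_k(0)$-module \cite{A3}. Its reduction is a $W$-module with one-dimensional top $E$ of weight $H=(t-3)/(t+3)$. The function $F_E$ is a polynomial of degree at most one, because $G(z)E$ starts at level $1/2$. So $F_3=0$. But \eqref{vb} gives the following non-zero values.
\[
\begin{array}{c|cccc}
&G_2&E_6&E_7&E_8\\\hline
c&-10/11&-2/15&-6/13&-10/11\\
(h,H)&(9/11,1/7)&(1/3,3/5)&(3/13,5/7)&(1/7,9/11)\\
126F_3/F_1&51/24521&-105/9557&-27/14735&51/24521
\end{array}
\]

\subsubsection{The case $\g=\so_N$}
Put $Y=(N+1)(N-3)$. Then
\[
\kappa_1=\frac52,\qquad H=\frac{11}5,\qquad h=\frac{N+7}{5(N-3)},\qquad c=\frac25-\frac{24}Y,\qquad N\neq9 .
\]

We first check that $\chi$ is not null. By (F1), $W^k$ has no multiplet of weight $5/2$ with type in $\vv\otimes\chi$, since $h\ne0$ and the two values of $h_\lambda$ differ by $6/5$. So a null $\chi$ would be singular. By (F2) it would come from a weight $(m+1)\epsilon_1+(m-1)\epsilon_2$ with $m\in\Z_{>0}$ and $N(3-m)=2m^2-7m+1$. This equation has no solution with $N>0$.

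The Gauss function in Lemma \ref{hyp}(2) is $1+\frac{11}5\xi+\frac{11}{50}\xi^2+\frac{22}{7125}\xi^3+\cdots$. The values of $F_1$ and $F_2$ in \eqref{vb} therefore determine
\[
R(n)=\frac{(N-9+5n)(N-4+5n)}{(N-9)(N-4)},\qquad\frac{F_3}{F_1}=\frac{2(N+6)(N+11)}{1425(N-4)(N+1)} .
\]
Subtracting the value of $F_3/F_1$ in \eqref{vb}, we get
\[
0=-\frac{5(N-7)(N-13)(N+5)(N+11)(2N+3)(5N+11)}{57(N-4)(N+1)(Y+240)(59Y-140)} .
\]
The case $N=7$ is in row 3, and $N=13$ is row 11. This proves Proposition \ref{nec}.

\section{Proof of Proposition \ref{suf}}

Row 1 is Kawasetsu's theorem. For rows 2--11 we use a variant of the fusion rule argument familiar from conformal embeddings \cite{AKMPP}. Row 12 is treated separately.

\subsection{Degenerate generators}

Put $e=1$ in rows 2--9 and $e=2$ in rows 10 and 11. By \eqref{ch}, $h=h_{e+1,1}$ with $s=q/p$ and $p\ge3$.

\begin{lem}\label{deg}
The Virasoro singular vector $\sigma G$ of level $e+1$ is null.
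\end{lem}

\begin{proof}
It is primary, so it is orthogonal to all descendants. By (F1) this proves the lemma for $e=1$. It also proves it in row 10, where $S^3\vv$ does not contain $\vv$.

For row 11, consider $\so_N$ with $\kappa=(t+3)/2$, and let $w$ be the component of $B_4$ orthogonal to $U^k$. For even $N$ the level is admissible, and the universal affine VOA has a singular vector of weight $4\theta$ and conformal weight 8 \cite{KW0}. By (F2), $w$ is then null. The number $\langle w,w\rangle$ is a rational function of $N$, regular at $13$. So $w$ is null for $N=13$ too, and it is singular by the proof of Lemma \ref{wt4}.

Since $L_0w\ne0$, the null multiplet $G_{-1/2}w$ is non-zero. If it lies in $\vv\otimes M(c,h)$, it is $\sigma G$. Otherwise it spans the unique copy of $\vv$ in $S^3\vv$ modulo descendants. Then $\sigma G$ is orthogonal to all of $W^k$.
\end{proof}

A {\it node} is a pair $(\lambda,j)$, with weight $\Delta=h_\lambda+h_{j,1}$. We discard nodes for which $\lambda$ is known not to be the type of a multiplet of $W$. A {\it path} is a sequence of nodes starting with $(0,1),(\varpi,e+1)$ such that:
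\begin{itemize}
\item in each step $(\lambda,j)\to(\lambda',j')$, the weight $\lambda'$ occurs in $\lambda\otimes\vv$ and $j'-j\in\{-e,2-e,\dots,e\}$;
\item the increments of $\Delta$ lie in $\frac12+\Z$ and form a non-decreasing sequence.
\end{itemize}
Let $\mathcal S$ be the set of nodes on paths that avoid $j=p$. Call a node {\it simply reached} if exactly one path through $\mathcal S$ ends at it, and all tensor multiplicities along that path are one.

\begin{lem}\label{path}
Suppose that the following conditions hold.
\begin{itemize}
\item[(i)] The set $\mathcal S$ is finite, and on it $\lambda$ is self-dual and $0<j<p$. Two nodes of $\mathcal S$ with the same $j$, whose Sugawara weights are congruent modulo $\Z$ for each summand of $\gn$, have the same $\Delta$.
\item[(ii)] If a path in $\mathcal S$ can be continued by a step $(\lambda,p-e)\to(\lambda',p)$, then both nodes are simply reached, and no constituent $\nu$ of $\lambda'\otimes\vv$ has $h_\lambda-h_\nu\in\Z_{>0}$.
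\end{itemize}
Then $W$ is a finite direct sum of modules $L(\lambda)\otimes M_j$ with $(\lambda,j)\in\mathcal S$. A simply reached node occurs at most once.
\end{lem}

\begin{proof}
Let $E\ne\C\vac$ be a multiplet of $W$, and let $r$ be maximal with $G_rE\ne0$. Since $W$ is simple, $r>0$. The space $G_rE$ consists of primary vectors. It is killed by $G_{r'}$ for $r'>r$, because $[G_{r'},G_r]$ is a positive mode of $V\otimes U$. Lemma \ref{deg} imposes the Virasoro fusion rule on the $T_0$-weights of $E$ and $G_rE$ \cite{FF,FZ}. By induction, the type of $E$ is the end of a path. The maps $G_r$ also bound multiplicities, so a simply reached type occurs at most once, as long as no type with $j=p$ has occurred.

Suppose that all multiplets up to some weight have types in $\mathcal S$. By duality, so do the generators of $W$ over $V\otimes U$ up to that weight. Distinct $M_j$ with $0<j<p$ lie in distinct blocks. So by (i), no non-zero primary vector in this range is a descendant, and the form on the primary vectors is non-degenerate. If this holds in all weights, then $W$ is generated by primary vectors and is completely reducible.

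It remains to exclude $j=p$. Take a multiplet $E$ of type $(\lambda',p)$ of least weight. Take a multiplet $E'$ of the dual type, applying a diagram automorphism if necessary. Then $G_rE=G_rE'$ is the unique multiplet of type $(\lambda,p-e)$, and the form on it is non-degenerate. By (ii), the dual KZ equation has a solution without logarithms for the channel $\lambda$. So $\mathcal L_E$ contains a series at $\infty$ without logarithms and with leading power $h+h_{p,1}-h_{p-e,1}$.

By Lemma \ref{deg}, this series solves the differential equation of \cite{BPZ}, which is hypergeometric of order $e+1$ in $\xi$. Its powers at $0$ and $\infty$ are
\[
\begin{array}{lll}
e=1:&0,\ s-\frac12;&\frac{s-q}2,\ \frac{s+q}2-1;\\[2pt]
e=2:&0,\ s-\frac12,\ 3s-1;\quad&s-q,\ 2s-1,\ s+q-2 .
\end{array}
\]
Since $2s\notin\Z$, no power at $0$ is congruent to one at $\infty$. So the equation is irreducible, and its monodromy at $\infty$ has one Jordan block for each eigenvalue \cite{BH}. The first and last powers at $\infty$ are congruent, so a solution starting with the last one contains a logarithm. This is a contradiction.
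\end{proof}

\subsection{The paths in rows 2--11}

\subsubsection{Rows 2--4}
The summand of $\gn$ of level one acts integrably, since its singular vector is orthogonal to $W^k$. The nodes $(\lambda_j,j)$ form a path. Replace $\lambda_{j\pm1}$ by another permitted constituent of $\lambda_j\otimes\vv$. Modulo $\Z$, this changes $\Delta$ by $\pm j/t$ in row 2, by $\pm2j/t$ in row 3, and by $\pm2j/t$ or $\pm4j/t$ in row 4. These numbers are not integers for $0<j<p$. So $\mathcal S$ is this path. When it can be continued to $j=p$, the weight $\lambda_{p-1}$ has the least $h_\nu$ in $\lambda_p\otimes\vv$. Thus (i) and (ii) hold.

\subsubsection{Rows 5--8}
Write $h_\lambda=a(\lambda)/m$ and $s/4=b/m$. Every node on a path satisfies $a(\lambda)+b(j^2-1)\equiv0\pmod m$. For each row, the first line below lists $a(\lambda_j)$. The second lists, for $j=2,\dots,p-1$, the values of $a$ on the constituents of $\lambda_j\otimes\vv$ other than $\lambda_{j\pm1}$.
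\[
\begin{array}{c|c|l}
\text{row}&(m,b)&\\\hline
5&(24,11)&0,15,8,3,24\\
&&\{24,48\},\{35\},\emptyset,\{15,35,63\}\\\hline
6&(18,7)&0,15,16,21,12,7,24,27\\
&&\{28,36\},\{35\},\{24,28,32,42\},\{31\},\emptyset,\{21,31,39,47\},\{32,48\}\\\hline
7&(36,13)&0,33,40,57,48,85,96,117\\
&&\{64,72\},\{77\},\{64,72,80,96\},\emptyset,\{80,96,120,128\},\\
&&\{105,137\},\{112,120,128,144,160\}\\\hline
8&(60,21)&0,57,72,105\\
&&\{112,120\},\{133\},\{112,144,168\}
\end{array}
\]
All these products are multiplicity free. Since increments are at least $3/2$, only two steps leave the path $(\lambda_j,j)$, both in row 7. One leads to $(4\varpi_1,9)$ and satisfies (ii). The other leads to $(\varpi_1+\varpi_5+\varpi_6,7)$. From that node the available values of $a$ are $57,77,85,93,105,113,121,133,141$, and none gives a further step. Thus (i) holds.

\subsubsection{Row 9}
The numbers $h_{2\varpi_1}=4l/(2l-1)$ and $h_{\varpi_2}=(4l-4)/(2l-1)$ are not integers. So $\mathcal S=\{(0,1),(\varpi_1,2)\}$. Condition (ii) holds because $\varpi_1$ is the least non-zero dominant weight.

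\subsubsection{Row 10}
Here $p\ge5$ is odd. Regard $\lambda$ as a partition and put $j=2i+1\le p-2$. Adding a box of content $x$ raises $h_\lambda$ by $\frac32+\frac{3(x-1)}{2l+1}$, and $h_{2i+3,1}-h_{2i+1,1}=i+\frac{3(i+1)}{2l+1}$. For a step from $i$ to $i+1$, $i$ or $i-1$ we therefore need, respectively and modulo $p$,
\[
x\equiv-i,\ 1,\ i+1\quad\text{(adding a box)},\qquad x\equiv i+2,\ 1,\ 1-i\quad\text{(removing a box)}.
\]
The steps that raise $\Delta$ are then as follows. The steps $(1^i)\to(1^{i+1})$ and $(2,1^{i-1})\to(2,1^i)$ have increment $i+\frac32$. The steps $(1^i)\to(2,1^{i-1})$ and $(2)\to(3)$ have increment $\frac32$, so the first of these can lie on a path only for $i=1$.

Hence $\mathcal S$ consists of the nodes in \eqref{br2}, and each is simply reached. In (ii) the only competing constituent is $\nu=(1^{i+1})$ for $\lambda=(2,1^{i-1})$. There $h_\lambda-h_\nu=3(i+1)/(2l+1)\notin\Z$.

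\subsubsection{Row 11}
The summand $\so_9$ has level $-2$. Its singular vectors of weight 2 form $\Lambda^4\C^9$ \cite{AM}, and they are null. One of them is the Pfaffian of $\so_4$. Its zero mode acts on a primary vector of highest weight $\mu$ by a non-zero multiple of $(\mu_1+1)\mu_2$. So only the types $\lambda=((A-1)\varpi_1,(B-1)\varpi_1)$ occur, and a step changes both $A$ and $B$ by $\pm1$.

The condition $2\Delta\in\Z$ gives $A^2+B^2\equiv2j^2\pmod5$, that is,
\[
(A^2,B^2,j^2)\equiv(1,1,1),\ (4,4,4),\ (1,4,0),\ (4,1,0)\ \text{or}\ (0,0,0).
\]
No step leaves the box $1\le A,B\le4$, $1\le j\le9$. Indeed, reaching $A=5$ or $B=5$ needs a step from $(4,4,j)$ with $j\in\{1,9\}$ to $(5,5,5)$. Reaching $j=-1$ or $11$ needs a step within the class $(1,1,1)$. Both are impossible.

The Sugawara weights are $0,\frac3{10},\frac45,\frac32$ for $A=1,\dots,4$, and $0,\frac45,\frac95,3$ for $B=1,\dots,4$. Since $A\equiv B\pmod2$, condition (i) holds. Condition (ii) is empty because $j$ is odd and $p=10$.

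\subsubsection{The multiplicities}
In rows 2--10 we now know that $U$ is a minimal model and $C=U$. So $F_E$ is a vacuum block of $U$ for every multiplet $E$. By rigidity \cite{H}, its expansion at $\infty$ contains every channel allowed by the fusion rules. Thus, if $(\lambda,j)$ occurs and $M_{j'}\subset M_{e+1}\boxtimes M_j$, then some $(\lambda',j')$ with $\lambda'\subset\lambda\otimes\vv$ occurs. This forces all the summands in \eqref{br1} and \eqref{br2}. It excludes the extra node in row 7, because $\lambda_8$ does not occur in $(\varpi_1+\varpi_5+\varpi_6)\otimes\vv$.

\subsection{Row 12}

Here $c=-11/14$, $h=2/7$, $H_1=3/7$ and $H_2=12/7$. Let $w$ be the component of $B_4$ orthogonal to $U^k$. By \S\ref{spcase} it is not null, so $\langle w,w\rangle\ne0$. Let $C'\subset C$ be the subalgebra generated by $T$ and $w$.

\begin{lem}\label{chan}
In $W$, the coefficients of $B(z)$ lie in $C'$, and the channel $\varpi_2$ of $G(z)G$ is zero.
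\end{lem}

\begin{proof}
Since $S^3\vv$ does not contain $\vv$, (F1) gives $w_{(n)}G\in U^k\cdot G$ for $n\ge0$. Let $x$ be a functional of $T_0$-weight $d$ which kills the descendants of the coefficients of $G(z)G$. The Ward identities give
\[
x\bigl(w_{(1)}G(z)G\bigr)=\Pi(d)\,z^{-2}\,x\bigl(G(z)G\bigr),
\]
where $\Pi$ is a polynomial of degree at most 3, with coefficients regular at $k=-6$. For generic $k$, the lowest vectors of the three channels show that $\Pi$ is a multiple of $d(d-H_1)(d-H_2)$. At $k=-6$ the functional $\langle w,\cdot\rangle$ gives $\Pi(4)\ne0$, since $w_{(5)}w$ is a non-zero multiple of $T$.

If $B_d$ were the first coefficient outside $C'$, a functional killing $C'_d$ would give $\Pi(d)=0$. This is impossible, and the first claim follows.

In the same way, a non-zero channel $\varpi_2$ must start at $T_0$-weight $H_2$. So it suffices to show that the multiplet of this weight is isotropic. Its norm, multiplied by a connection coefficient of the KZ equation, is the coefficient of $\xi^{-8/7}$ at $\infty$ in
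\begin{equation}\label{F12}
F_G={}_3F_2\bigl(-\tfrac47,-\tfrac17,\tfrac87;\tfrac{11}{14},\tfrac17;-\tfrac\xi4\bigr).
\end{equation}
That coefficient contains the factor $1/\Gamma(\frac17-\frac87)$, so it is zero.

It remains to see that the connection coefficient is non-zero. Consider the singlet components of the dual KZ solutions. At $\xi=0$ their exponents are at least $0$, $(1-h_{2\varpi_1})/2$ and $(2-h_{\varpi_2})/2$, and at $\infty$ they are at least $2h_\varpi-h_\nu$. As in Lemma \ref{hyp}(1), the singlet component of the vacuum solution is therefore ${}_3F_2(\frac{17}7,-\frac17,\frac17;\frac{25}{14},\frac87;-\frac\xi4)$. Its coefficient of $\xi^{-1/7}$, which belongs to the channel $\varpi_2$, is a quotient of finite values of $\Gamma$. So it is non-zero.
\end{proof}

Let $W(n)$ be the $V\otimes C'$-module generated by the coefficients of $G(z_1)\cdots G(z_m)\vac$ for $m\le n$. Suppose that $W(n)/W(n-1)$ has a generator of type $\lambda$ over $V$. Its matrix elements with $G(z_1)\cdots G(z_n)\vac$ generate a non-zero flat subbundle of the KZ bundle.

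The exponents of the KZ connection along $z_i=z_j$ are $-\frac{17}7,-\frac17,\frac17$, for the channels $0,\varpi_2,2\varpi_1$. They are distinct modulo $\Z$. By Lemma \ref{chan}, only the last occurs in the subbundle. So its flat sections are $\prod_{i<j}(z_i-z_j)^{1/7}$ times polynomials. Comparing degrees gives
\[
h_\lambda\ge nh_\varpi+\tfrac17\tbinom n2=n(n+16)/14=h_{n\varpi_1}.
\]
Since $\lambda\subset\vv^{\otimes n}$, we get $\lambda=n\varpi_1$. In particular $C=C'$.

Next we identify $C$. By \eqref{F12},
\[
(F_G-1)/F_1=k_2+\tfrac{29}{560}k_4+\tfrac5{1764}k_6+\cdots,
\]
while $a_4=578/8855$ and $a_6=8677/2231460$. The difference from the vacuum block is $-\frac{273}{20240}(k_4+\frac{64}{819}k_6)+\cdots$. The Virasoro block of $w$ is $k_4+\frac{2(h+2/3)^2}{c+24}k_6+\cdots=k_4+\frac{64}{819}k_6+\cdots$. So the component of $B_6$ orthogonal to $U^k+U^k\cdot w$ is isotropic. It spans this orthogonal complement in $C^k_6$, hence it is null.

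Thus the OPE of $w$ with itself closes on $U+U\cdot w$. Such an OPE is determined by $c$ \cite{KaW}, and therefore so is the simple VOA $C$. Now consider the even part of the Neveu--Schwarz minimal model $(3,7)$. It has central charge $-11/14$, a primary vector of weight 4, and effective central charge $13/14<1$ \cite{KW0}. So its Virasoro subalgebra is a minimal model, and it equals $L(c,0)\oplus L(c,4)$ by Theorem \ref{vir}. Hence it is isomorphic to $C$, and $U$ is a minimal model.

On $W(6)/W(5)$ the eigenvalues of $T_0$ lie in $\frac47+\Z$, which does not meet the Kac table. So $W=W(5)$. The numbers $h_{n\varpi_1}$, $0\le n\le5$, are distinct modulo $\Z$. As in Lemma \ref{path}, $W$ is therefore a finite direct sum of irreducible modules. This proves Proposition \ref{suf}.

\section{Remarks}

\begin{rem}
Nothing is lost in (a) by excluding type $A$. For $A_1$ we have $W=U$. For $A_l$ with $l\ge2$ and $c\ne0$, the centre of $\gn$ has infinitely many weights on the simple algebra $W$. So $W$ is never finitely generated over $V\otimes U$. We make no claim about (b) in type $A$.
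\end{rem}

\begin{rem}
In rows 11 and 12 we have proved finiteness and complete reducibility, but have not determined all multiplicities. Row 12 shows that the commutant of $V$ can be larger than $U$ in a finite decomposition.
\end{rem}

\section{Appendix A. Finite extensions of Virasoro vertex operator algebras}

\begin{thm}\label{vir}
Let $C$ be a simple VOA of CFT-type with $C_1=0$, conformal vector $T$ and central charge $c\ne0$. Suppose that $C$ is finitely generated as a module over its Virasoro subalgebra $U\neq C$. Let $d$ be least with $C_d\ne U_d$.
\begin{enumerate}
\item If $d=4$, then $c=-11/14$ and $C=L(c,0)\oplus L(c,4)$ is rational. Each irreducible $C$-module is a sum of two irreducible $U$-modules. If their lowest weights differ by at least 3, the smaller one is $0$, $-\frac1{14}$, $\frac27$, $\frac32$, $\frac{11}{16}$ or $-\frac3{112}$.
\item If $d=6$, then $c$ does not lie in the interval $(-1,\frac12)$.
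\end{enumerate}
\end{thm}

Let $r$ be the number of generators of $C$ over $U$. Then $\dim C_n$ is at most $r$ times the number of partitions of $n$. Also $C/C_2(C)$ and the Zhu algebra of $C$ are finite over $\C[T]$.

\subsection{The $C_2$-cofinite case}

We first show that $U$ is a minimal model, by an argument that goes back to Cardy \cite{Ca}. The character $Z$ of $C$ satisfies a monic modular differential equation \cite{AK}. So as $y\to0$, the function $(\eta Z)(iy)$ has an expansion in terms $y^{-1/2-m}e^{-a/y}$ with $m\in\Z_+$. It is bounded, by the estimate on $\dim C_n$. Hence it is exponentially small. If $U$ were the universal Virasoro VOA, it would be at least of order $y$. So $U$ is a minimal model, with $s=q/p$.

Now $C$ is rational \cite{CMSY}, and the sum of $|\operatorname{ch}M|^2$ over its irreducible modules is a modular invariant of $U$. These invariants are classified in \cite{CIZ}. Up to exchanging $p$ and $q$, we get $C=\bigoplus_{j\in I}L(c,h_{j,1})$ in one of three ways:
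\begin{itemize}
\item $I=\{1,p-1\}$ and $d=(p-2)(q-2)/4$;
\item $p=12$, $I=\{1,7\}$ and $d=q-3$;
\item $p=30$, $I=\{1,11,19,29\}$ and $d=q-5$.
\end{itemize}
For $d=6$, coprimality leaves $\{p,q\}=\{3,26\}$ and $\{11,30\}$, where $c<-1$. For $d=4$ it leaves $(p,q)=(12,7)$. The blocks of that invariant are $\{h_{1,n},h_{7,n}\}$ for $1\le n\le6$ and $\{h_{4,n},h_{8,n}\}$ for $1\le n\le3$. Their gaps are $|7-3n|$ and $7-2n$, which gives the stated list.

\subsection{Embedding in a completed Heisenberg algebra}

From now on $C$ is not $C_2$-cofinite, and we seek a contradiction in both cases. There is a character $\ell$ of $C/C_2(C)$ with $\ell(T)=\frac12$. Let $\m\subset C$ be its kernel. The element $T$ is Poisson central, and the quotient by $T-\frac12$ is finite dimensional. Derivations of a finite dimensional algebra preserve its maximal ideals. Hence $\ell(a_{(0)}a')=0$ for all $a,a'\in C$.

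An {\it order} on $C$ is a vector space valuation $v:C\to[0,\infty]$ such that $v(\vac)=0$, $v\ge1$ on $\m$, and
\begin{equation}\label{ord}
v(a_{(n)}a')\ge v(a)+v(a')-n-1\qquad(n\in\Z).
\end{equation}
Since $C$ is simple, $v$ is finite on non-zero vectors.

Given $S\subset\m$ and $\delta:S\to[1,\infty)$, we give the monomial $a^1_{(n_1)}\cdots a^m_{(n_m)}\vac$, $a^i\in S$, the degree $\sum(\delta(a^i)-n_i-1)$. We call it a {\it bracket} if $n_1,\dots,n_{m-1}\ge0$ and $n_m=-1$.

\begin{lem}\label{gen}
If $\ell$ kills the brackets of positive degree, then it kills all monomials of positive degree. If also $S$ spans $\m$, the filtration by degree defines an order $v$ with $v\ge\delta$ on $S$.
\end{lem}

\begin{proof}
A non-negative product of two brackets is a combination of brackets of the expected degree. So we may allow the $a^i$ to be brackets, and argue by induction on $m$. If $n_1\le-2$, then $\ell$ gives zero. If $n_1=-1$, then $\ell$ factorizes, and one factor has positive degree. If $n_1\ge0$, commuting this mode to the right gives shorter monomials. Finally, \eqref{ord} follows from the Borcherds identity.
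\end{proof}

The choice $S=\m$, $\delta=1$ shows that orders exist. The supremum of a chain of orders is an order, so there is a maximal one. Fix it, and let $\gr C$ be the associated graded vertex algebra. The symbol $b$ of $T-\frac12$ has degree one and satisfies $b_{(1)}b=\vac$, and $b_{(0)}=0$ on $\gr C$. So
\[
\gr C=\HH\otimes K,\qquad K=\C\vac\oplus K_+,
\]
where $\HH$ is the Heisenberg vertex algebra generated by $b$, and $K$ is its commutant.

\begin{prop}\label{heis}
$K_+=0$.
\end{prop}

\begin{proof}
We first show that $v(\partial a)=v(a)+1$ for $a\in\m$. Take $S=\m$ and $\delta=v$, except that $\delta(a)=v(\partial a)-1$. For $n\ge0$ we have $a_{(n)}=-(\partial a)_{(n+1)}/(n+1)$. By this and skew-symmetry, a bracket of length at least two has order at least its degree. Lemma \ref{gen} and maximality give the claim. So $K_+$ is torsion free over $\C[\partial]$.

The operators $T_{-1},T_{-2}-\frac12,T_{-3},\dots$ induce $\partial,b_{(-1)},b_{(-2)},\dots$ on $\gr C$. So lifts of $r+1$ homogeneous $\C[\partial]$-independent elements of $K_+$ would generate a free module of rank $r+1$ over the negative Virasoro modes. This contradicts the estimate on $\dim C_n$, because the partition function grows subexponentially. Therefore $K$ is finitely generated over $\C[\partial]$. In particular $v$ takes values in finitely many cosets of $\Z$. So there is $\varepsilon>0$ such that every strict inequality \eqref{ord} has excess at least $2\varepsilon$.

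D'Andrea \cite{DA} proved two results on vertex algebras finitely generated over $\C[\partial]$: the simple ones are commutative, and the underlying Lie conformal algebra is always solvable. By the first, the graded simple quotient of $K$ is $\C$, so $K_+$ is an ideal. Suppose $K_+\ne0$. By the second, the last non-zero term $\mathfrak a$ of the derived series of $K_+$ is a graded abelian ideal of the Lie conformal algebra $K$.

Let $S$ consist of $T-\frac12$ and all vectors with symbol in $K_+$. Put $\delta=v+\varepsilon$ on the vectors with symbol in $\mathfrak a$, which we call {\it marked}, and $\delta=v$ on the others. On $\gr C$, the non-negative modes of $b$ and $K$ preserve $\HH\otimes\mathfrak a$. Those of $\mathfrak a$ map $\gr C$ into $\HH\otimes\mathfrak a$ and kill $\HH\otimes\mathfrak a$.

Build up, letter by letter, a bracket with $m$ marked letters on which $\ell\ne0$. By the last paragraph, \eqref{ord} is strict at some step between any two consecutive marked letters, inclusive. It is also strict at some step from the last marked letter on. Each step is counted at most twice, so the total excess is at least $m\varepsilon$. The bracket has order $0$, so its degree is at most $0$.

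By Lemma \ref{gen}, $\ell$ kills all monomials in $S$ of positive degree. The symbols of $S$ generate $\gr C$. So the closure of the degree filtration in the topology of $v$ defines an order $v'\ge v$. It exceeds $v$ on the marked vectors, which contradicts maximality.
\end{proof}

By Proposition \ref{heis}, $U$ is dense in $C$. Put $\phi=\vac+b$ and choose $Q$ with $c=1-12Q^2$. The map $T\mapsto\frac12\phi^2+Q\partial\phi$ from $U$ to $\HH$ induces an isomorphism of associated graded spaces. So it extends to an embedding
\[
C\subset\overline\HH=\textstyle\prod_n\HH_n
\]
that preserves all products.

Two consequences will be used. First, the lowest term of a Virasoro primary vector of $\overline\HH$ is killed by $b_{(n)}$ for $n>0$, so it is a constant. Hence there is at most one primary vector of each weight, up to a scalar. Second, $T_0$ is the Euler operator giving $\partial^n\phi$ weight $n+1$. So a homogeneous vector of $C$ is a series of monomials of fixed weight in $\phi^{\pm1},\partial\phi,\partial^2\phi,\dots$. Their degrees in the field $\phi$ tend to $-\infty$.

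\subsection{End of the proof of Theorem \ref{vir}}

Substitute $\phi(z)=Pz^{-1}+\sum_{n\ne0}\phi_nz^{-n-1}$ in these series, and expand in $P^{-1}$. Wick's formula is unchanged when a scalar function is added to the field. So the Fock space over $\C((P^{-1}))$ becomes a $C$-module. It is faithful, since $C$ is simple. Over $U$ it is the irreducible Verma module of weight $\Delta=\frac12P^2-QP$. The Zhu algebra acts on its top vector $u$ through a ring $\mathcal R$ that is finite over $\C[\Delta]$.

Let $w\in C_d$, and let $w_0\in\mathcal R$ be its eigenvalue on $u$. At level $n$, form the matrix of pairings of the PBW vectors and $w_{-n}u$ with the corresponding covectors. Its entries lie in $\mathcal R$, and its determinant is zero.

Choose $s$ with $|s|\ge1$, and specialize $\mathcal R$ so that $\Delta=h_{n,1}$. An equality $h_{n,1}=h_{m,m'}$ forces $n\le m+m'-1\le mm'$. So by \cite{FF}, the Gram matrix of the PBW vectors has one-dimensional kernel, spanned by the singular vector $\sigma_n$. The vanishing of the determinant then means that a matrix element of $w$ between $u$ and $\sigma_n$ is zero. For primary $w$, by \cite{FF}, this says that
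\begin{equation}\label{fus}
w_0\prod_{i=0}^{n-1}(d-h_{2i+1,1})=0\qquad\text{at }\Delta=h_{n,1}.
\end{equation}

Suppose that $d=6$ and $-1<c<\frac12$, or that $d=4$ and $c\ne-22/5$. The form on $U$ is non-degenerate up to weight $d$, so we can take $w\ne0$ primary. Then $w_0\ne0$ in $\mathcal R$ by faithfulness. For large $n$, \eqref{fus} gives $d=i(i+1)s-i$ for some $i\ge1$.

For $d=6$ this means $s=7/2$ or $4/3$, so $c=-68/7$ or $1/2$, contrary to our assumption. For $d=4$ it leaves $s=1$, so $c=1$ and $Q=0$. By uniqueness, $w$ is the primary vector of weight 4 in the fixed point algebra of $\phi\mapsto-\phi$. That algebra is generated by $T$ and $w$ and equals $\bigoplus_{m\ge0}L(1,4m^2)$ \cite{DG}. It cannot lie in $C$, because $C$ is a Noetherian $U$-module \cite{FF}.

Finally let $d=4$ and $c=-22/5$, so that $s=5/2$. The vector $\Lambda=T_{-2}T-\frac3{10}\partial^2T$ is primary. By uniqueness, no $w\in C_4\setminus U_4$ is primary. So we can choose $w$ with $T_1w=0$ and $T_2w=T$.

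These relations determine the matrix elements of $w$ between $u$ and $\sigma_n$ as polynomials in $w_0$ and $s^{\pm1}$. For general $s$ they make $w-5\Lambda/(5c+22)$ primary. So the matrix elements are given by the left side of \eqref{fus}, with $w_0$ replaced by $w_0-\Delta(5\Delta+1)/(5c+22)$. At $s=5/2$ the product has a simple zero, which cancels the pole. The limit is a non-zero multiple of $\Delta(5\Delta+1)$, and this is non-zero for large $n$. This contradiction completes the proof of Theorem \ref{vir}.

\end{document}
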